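\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hf}{\mathcal{H}^{f}}
\renewcommand{\subset}{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the zero-full law]{A short proof of the zero-full law in missing digit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C(b,D)$ be the set of numbers in $[0,1]$ that can be written in base $b$ with digits from $D$, and let $t$ be an integer with the same prime divisors as $b$. Li, Li and Wu gave criteria for the points of $C(b,D)$ that are well approximable by fractions $p/t^{n}$ to form a set of zero or of full Hausdorff $f$-measure. We give a short, self-contained proof of their theorem in its full generality. One counting argument on words replaces the quasi-independence estimate, the divergence Borel--Cantelli lemma, the passage from positive to full measure and the mass transference principle.
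\end{abstract}
\maketitle

\section{Introduction}
Mahler \cite{Mahler84} raised the problem of how well the irrational points of the middle-third Cantor set can be approximated by rationals. Levesley, Salp and Velani \cite{LSV07} gave a metric answer for denominators that are powers of $3$. To state it, let $b\geq 3$ be an integer and let $D\subset\{0,\ldots,b-1\}$ satisfy $2\leq \#D\leq b-1$. The \textit{missing digit set} $C(b,D)$ consists of the numbers $\sum_{j\geq1}\omega_jb^{-j}$ with all $\omega_j\in D$, and its Hausdorff dimension is $\gamma=\log\#D/\log b$. Given an integer $t\geq2$, a sequence $A=(a_n)_{n\geq1}$ of positive integers and $\psi:\N\to(0,\infty)$, put
\[
W_{t,A}(\psi)=\left\{x\in[0,1]\colon \Bigl|x-\frac{p}{t^{a_n}}\Bigr|<\psi(n)\text{ for infinitely many }(p,n)\in\N^2\right\}.
\]
We drop the subscript $A$ when $a_n=n$. Dimension functions and the measures $\Hf$ are recalled in Section \ref{sec:pre}.

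\begin{thm}[{\cite[Theorem 1]{LSV07}}]\label{thm:LSV}
Take $C=C(3,\{0,2\})$, $\gamma=\log2/\log3$, and a dimension function $f$ with $r^{-\gamma}f(r)$ monotonic. Then $\Hf(W_3(\psi)\cap C)$ equals $0$ or $\Hf(C)$ according as $\sum_{n\geq1}f(\psi(n))3^{n\gamma}$ converges or diverges.
\end{thm}

The analogous statement for $W_b(\psi)\cap C(b,D)$ was asserted in \cite[Theorem 4]{LSV07}. Li, Li and Wu \cite{LLW} noticed that it can fail when
\[
m=\min\{\min D,\ b-1-\max D\}
\]
is positive, because the fractions $p/b^n$ then keep away from $C(b,D)$. They corrected the statement and extended it to every $t$ with the same prime divisors as $b$. For such $t$, write $\nu_q$ for the $q$-adic valuation and set
\[
\alpha_1=\min_{q\mid b}\frac{\nu_q(t)}{\nu_q(b)},\qquad \alpha_2=\max_{q\mid b}\frac{\nu_q(t)}{\nu_q(b)},
\]
where $q$ runs over primes. Let $I$ be the set of values of $A$, and for $i\in I$ let $\psi_A(i)=\max\{\psi(n)\colon a_n=i\}$. Our purpose is to give a simpler proof of their main theorem, which reads as follows.

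\begin{thm}[{\cite[Theorem 1.6]{LLW}}]\label{thm:main}
Assume that $b$ and $t$ have the same prime divisors and that $A$ is non-decreasing and unbounded. Take any $\psi:\N\to(0,\infty)$ and any dimension function $f$ with $r^{-\gamma}f(r)$ monotonic, and put $f(r)=0$ for $r\leq0$.
\begin{enumerate}
\item We have $\Hf(W_{t,A}(\psi)\cap C(b,D))=0$ if
\[
\sum_{i\in I}f\left(\psi_A(i)-\frac{m}{(b-1)b^{\lceil i\alpha_2\rceil}}\right)b^{i\alpha_2\gamma}<\infty.
\]
\item We have $\Hf(W_{t,A}(\psi)\cap C(b,D))=\Hf(C(b,D))$ if
\[
\sum_{i\in I}f\left(\psi_A(i)-\frac{m}{(b-1)b^{\lfloor i\alpha_1\rfloor}}\right)b^{i\alpha_1\gamma}=\infty.
\]
\end{enumerate}
\end{thm}

The difficulty lies in part (2). The proof in \cite{LLW}, like the one in \cite{LSV07}, has four stages. Quasi-independence is established inside every small ball. A divergence Borel--Cantelli lemma turns this into positive $\mathcal H^\gamma$-measure, and a density lemma improves positive measure to full measure. Finally, the mass transference principle of Beresnevich and Velani \cite{BV06} leads from $\mathcal H^\gamma$ to $\Hf$. Shorter proofs of that principle have been found by Hussain and Simmons \cite{HS}, Eriksson-Bique \cite{EB} and He \cite{He}; they simplify the last stage and leave the first three in place. Related laws for self-conformal sets are due to Baker \cite{Baker} and to Allen and B\'ar\'any \cite{AB}.

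We use none of the four stages, and we construct no measure on the limsup set. A point of $C(b,D)$ is well approximable if its expansion contains infinitely many sufficiently long runs of an extreme digit. We show directly that any cover of these points with finite $f$-sum must cover almost all of $C(b,D)$ in the natural measure. Only the definitions of Hausdorff measure and of product measure are needed.

\begin{remarks}
(i) Theorem \ref{thm:main} contains Theorem \ref{thm:LSV}. It also contains the zero-full laws of \cite{LLW} for $t=b$, and for multiplicatively dependent $b$ and $t$ when $m=0$.

(ii) Some of our ingredients are borrowed. The comparison \eqref{eq:divide} of powers of $t$ with powers of $b$, and the shift of centres in Lemma \ref{lem:near}, come from \cite{LLW}. Marking the start of a run by a different digit is a standard device for coin tossing, and it corresponds to the removal of repeated centres in \cite{LSV07,LLW}. Bounding Hausdorff measure from below by finding a point that a given cover misses is a classical strategy, used for instance by Baker and Schmidt \cite{BS70}. Direct estimates of covers of limsup sets are also central to \cite{Falconer94,EB,He}. Our contribution is the count of minimal full words in Proposition \ref{prop:cover}, which we have not seen elsewhere.
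\end{remarks}

Section \ref{sec:pre} fixes notation, and Section \ref{sec:near} translates approximation into a condition on digits. The counting argument occupies Section \ref{sec:runs}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Section \ref{sec:further} comments on countable intersections and on the multiplicatively independent case.

\section{Preliminaries}\label{sec:pre}
\subsection{Hausdorff measure}
By a \textit{dimension function} we mean a continuous non-decreasing $f:(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$. For $S\subset\R$ and $\rho>0$, let $\Hf_\rho(S)$ be the infimum of $\sum_jf(\rho_j)$ over all countable covers of $S$ by balls of radii $\rho_j\leq\rho$. Then $\Hf(S)=\lim_{\rho\to0}\Hf_\rho(S)$. The notation $x\ll y$ means that $x/y$ is bounded above by a constant.

\subsection{Words and cylinders}
From now on we write
\[
C=C(b,D),\qquad N=\#D=b^\gamma,\qquad \delta=\frac{m}{b-1}.
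\]
By the definition of $m$, all digits of $D$ lie between $m$ and $b-1-m$, and at least one of these two numbers belongs to $D$. Fix digits
\[
d\in D\cap\{m,\ b-1-m\}\qquad\text{and}\qquad e\in D\setminus\{d\}.
\]

Let $\Sigma=D^{\N}$ and $\pi(\omega)=\sum_{j\geq1}\omega_jb^{-j}$, so that $\pi(\Sigma)=C\subset[\delta,1-\delta]$. A \textit{word} is a finite, possibly empty, string of digits from $D$, and $d^j$ is the word made of $j$ copies of $d$. A word $v$ has length $|v|$, and its \textit{cylinder} $[v]$ is the set of sequences in $\Sigma$ that begin with $v$. Two cylinders are disjoint unless one of the two words is a prefix of the other. If $|v|=n$ and $P$ is the integer written as $v$ in base $b$, then
\begin{equation}\label{eq:interval}
\pi([v])\subset\bigl[Pb^{-n},(P+1)b^{-n}\bigr].
\end{equation}

A set $V$ of words \textit{covers} $S\subset\Sigma$ if $S\subset\bigcup_{v\in V}[v]$. Let $\mu$ be the uniform product measure on $\Sigma$. By its construction, $\mu([v])=N^{-|v|}$, and every Borel set $S$ satisfies
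\begin{equation}\label{eq:mu}
\mu(S)=\inf\Bigl\{\sum_{v\in V}N^{-|v|}\colon V\text{ covers }S\Bigr\}.
\end{equation}

\section{Rationals near the missing digit set}\label{sec:near}
The two parts of the next lemma serve the two parts of Theorem \ref{thm:main}.

\begin{lem}\label{lem:near}
Let $k\geq1$ be an integer.
\begin{enumerate}
\item The set of $x\in C$ with $|x-pb^{-k}|<\delta b^{-k}+r$ for some integer $p$ is empty if $r\leq0$, and is covered by $2N^k$ balls of radius $r$ if $r>0$.
\item If $\ell\geq k$ and $\omega\in\Sigma$ satisfies $\omega_k\cdots\omega_\ell=ed^{\ell-k}$, then
\[
|\pi(\omega)-pb^{-k}|\leq\delta b^{-k}+b^{-\ell}\quad\text{for some integer }p\geq1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $x=\pi(\omega)$ we have $b^kx=P+y$, where $P$ is the integer written as $\omega_1\cdots\omega_k$ in base $b$, and $y=\pi(\omega_{k+1}\omega_{k+2}\cdots)\in[\delta,1-\delta]$.

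(1) The condition on $x$ gives $\delta\leq\min\{y,1-y\}<\delta+b^kr$. Hence $r>0$, and $x$ is at distance less than $r$ from $(P+\delta)b^{-k}$ or from $(P+1-\delta)b^{-k}$. There are $N^k$ possible values of $P$.

(2) The expansions of $y$ and of $\pi(ddd\cdots)=d/(b-1)$ agree in the first $\ell-k$ places, so $|y-d/(b-1)|\leq b^{k-\ell}$. If $d=m$, then $d/(b-1)=\delta$ and we take $p=P$, which is positive because $P\geq e>d$. If $d=b-1-m$, then $d/(b-1)=1-\delta$ and we take $p=P+1$.
\end{proof}

\section{A covering estimate}\label{sec:runs}
Let $(w_n)_{n\geq0}$ be positive weights such that
\begin{equation}\label{eq:weights}
w_n\text{ is non-increasing}\quad\text{and}\quad N^nw_n\text{ is non-decreasing}.
\end{equation}
For $i$ in a countable set $J$, let $1\leq k_i\leq\ell_i$ be integers, with the $k_i$ pairwise distinct. A \textit{target} is a word
\[
s\,e\,d^{\ell_i-k_i},\qquad\text{where }i\in J\text{ and }s\text{ is a word of length }k_i-1.
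\]
Let $E\subset\Sigma$ be the Borel set of sequences that have infinitely many targets as prefixes. The words of length $n$ cover $\Sigma$ with total weight $N^nw_n$. We show that, under a divergence condition, covering $E$ is no cheaper.

\begin{prop}\label{prop:cover}
Suppose $\sum_{i\in J}N^{k_i}w_{\ell_i}=\infty$, and let $n\geq0$. If $V$ covers $E$ and all its words have length at least $n$, then
\[
\sum_{v\in V}w_{|v|}\geq N^nw_n.
\]
\end{prop}

\begin{proof}
We may assume that the sum on the left is finite. Let $F=\Sigma\setminus\bigcup_{v\in V}[v]$. It is enough to prove $\mu(F)=0$, since \eqref{eq:weights} then gives
\[
\sum_{v\in V}w_{|v|}\geq N^nw_n\sum_{v\in V}N^{-|v|}\geq N^nw_n.
\]
Call a word $u$ \textit{full} if $\mu(F\cap[u])=0$. Words of $V$ are full, and so are extensions of full words. Let $G$ be the set of minimal full words, that is, full words with no full proper prefix. The cylinders $[g]$, $g\in G$, are pairwise disjoint.

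\smallskip
\textit{Step 1: $G$ has finite total weight.} For $g\in G$, let $V_g$ be the set of words in $V$ that begin with $g$. These sets partition $V$. By disjointness, $V_g$ covers $[g]\setminus F$, a set of measure $N^{-|g|}$. Hence, by \eqref{eq:weights},
\[
w_{|g|}\leq N^{|g|}w_{|g|}\sum_{v\in V_g}N^{-|v|}\leq\sum_{v\in V_g}w_{|v|}.
\]
Summing over $g$ gives $\sum_{g\in G}w_{|g|}\leq\sum_{v\in V}w_{|v|}<\infty$.

\smallskip
\textit{Step 2: every non-full word is a proper prefix of a non-full target.} Suppose that $u$ is a counterexample, and put $c=\mu(F\cap[u])>0$. For $i\in J$ with $k_i>|u|$, consider the non-full words $s$ of length $k_i-1$ that begin with $u$. Their cylinders contain almost all of $F\cap[u]$, so there are at least $cN^{k_i-1}$ of them.

For each such $s$, the target $sed^{\ell_i-k_i}$ is full by the choice of $u$. As $s$ is not full, the shortest full prefix of this target has the form
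\[
g=s\,e\,d^{j}\in G,\qquad 0\leq j\leq\ell_i-k_i,
\]
and $w_{|g|}\geq w_{\ell_i}$ by \eqref{eq:weights}. The last digit of $g$ other than $d$ stands at position $k_i$, so $g$ determines both $i$ and $s$. Therefore
\[
\sum_{g\in G}w_{|g|}\geq\sum_{i\in J\colon k_i>|u|}cN^{k_i-1}w_{\ell_i}=\infty,
\]
which contradicts Step 1.

\smallskip
\textit{Step 3: $\mu(F)=0$.} Otherwise the empty word is not full. Starting from it and applying Step 2 repeatedly, we obtain non-full targets, each a proper prefix of the next. They define a sequence $\omega\in E$ with no full prefix. But $V$ covers $E$, so $\omega$ has a prefix in $V$, and this prefix is full. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Write $W=W_{t,A}(\psi)$. The sequence $A$ takes each value finitely often, so a point $x\in[0,1]$ belongs to $W$ exactly when, for infinitely many $i\in I$, there is $p\in\N$ with $|x-pt^{-i}|<\psi_A(i)$. Every prime $q$ dividing $b$ satisfies $\alpha_1\nu_q(b)\leq\nu_q(t)\leq\alpha_2\nu_q(b)$, and no other prime divides $t$. Thus
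\begin{equation}\label{eq:divide}
b^{\lfloor i\alpha_1\rfloor}\mid t^i\qquad\text{and}\qquad t^i\mid b^{\lceil i\alpha_2\rceil}.
\end{equation}

\subsection{The convergence part}
Put $k_i=\lceil i\alpha_2\rceil$ and $r_i=\psi_A(i)-\delta b^{-k_i}$. Since $N^{k_i}\leq Nb^{i\alpha_2\gamma}$, the series $\sum_{i\in I}N^{k_i}f(r_i)$ converges. In particular, for any $\rho>0$, only finitely many $r_i$ exceed $\rho$. By \eqref{eq:divide}, each fraction $pt^{-i}$ is an integer multiple of $b^{-k_i}$. So Lemma \ref{lem:near}(1) gives, for all large $i_0$,
\[
\Hf_\rho(W\cap C)\leq\sum_{i\in I\colon i\geq i_0}2N^{k_i}f(r_i).
\]
The right side tends to $0$ as $i_0\to\infty$. Hence $\Hf(W\cap C)=0$.

\subsection{The divergence part}
Now put $k_i=\lfloor i\alpha_1\rfloor$ and $r_i=\psi_A(i)-\delta b^{-k_i}$. Since $b^{i\alpha_1\gamma}\leq N^{k_i+1}$, the series $\sum_{i\in I}N^{k_i}f(r_i)$ diverges. If $r_i>b^{-k_i}$ for infinitely many $i$, then $\psi_A(i)>t^{-i}$ for these $i$, so $W=[0,1]$ and we are done.

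Otherwise, discard the indices with $r_i\leq0$, and the finitely many with $k_i=0$ or $r_i>b^{-k_i}$. At most $\lceil1/\alpha_1\rceil$ indices share a value of $k_i$; among them keep only one, with $r_i$ largest. The series still diverges over the remaining set $J$, on which the $k_i$ are distinct. For $i\in J$, define the integer $\ell_i>k_i$ by
\[
b^{-\ell_i}<r_i\leq b^{1-\ell_i},
\]
and let $E$ be the corresponding set from Section \ref{sec:runs}. As $\delta b^{-k_i}+b^{-\ell_i}<\psi_A(i)$, Lemma \ref{lem:near}(2) and \eqref{eq:divide} show that
\begin{equation}\label{eq:inclusion}
\pi(E)\subset W\cap C.
\end{equation}
Moreover $f(r_i)\leq f(b^{1-\ell_i})$, so
\begin{equation}\label{eq:diverge}
\sum_{i\in J}N^{k_i}f(b^{1-\ell_i})=\infty.
\end{equation}

\smallskip
\textit{Case 1: $r^{-\gamma}f(r)$ is bounded on $(0,1]$.} Take $w_n=N^{-n}$, which satisfies \eqref{eq:weights}. Then $f(b^{1-\ell_i})\ll w_{\ell_i}$, so Proposition \ref{prop:cover} applies by \eqref{eq:diverge}. Its case $n=0$, together with \eqref{eq:mu}, gives $\mu(E)=1$. Hence for every $\varepsilon\in(0,1)$ there is a cover $V$ of $\Sigma\setminus E$ with $\sum_{v\in V}N^{-|v|}<\varepsilon$. By \eqref{eq:inclusion} and \eqref{eq:interval}, the set $C\setminus W$ is covered by balls of radii $b^{-|v|}<\varepsilon^{1/\gamma}$, one for each $v\in V$, and $\sum_{v\in V}f(b^{-|v|})\ll\varepsilon$. Thus $\Hf(C\setminus W)=0$, and so $\Hf(W\cap C)=\Hf(C)$.

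\smallskip
\textit{Case 2: $r^{-\gamma}f(r)$ is unbounded on $(0,1]$.} Being monotonic, this function is non-increasing and tends to $\infty$ as $r\to0$. Take $w_n=f(b^{-n})$. Then \eqref{eq:weights} holds and $N^nw_n\to\infty$. Also $f(b^{1-\ell_i})=w_{\ell_i-1}\leq Nw_{\ell_i}$, so Proposition \ref{prop:cover} applies by \eqref{eq:diverge}.

Fix $n$, and cover $W\cap C$ by balls $B_j$ of radii $\rho_j\leq b^{-n}$. Choose $n_j\geq n$ with $b^{-n_j}\leq\rho_j<b^{1-n_j}$. By \eqref{eq:interval}, at most $3b$ words $v$ of length $n_j$ satisfy $\pi([v])\cap B_j\neq\emptyset$, and each has $w_{|v|}\leq f(\rho_j)$. The set $V$ of all these words, for all $j$, covers $E$ by \eqref{eq:inclusion}. Consequently
\[
3b\sum_jf(\rho_j)\geq\sum_{v\in V}w_{|v|}\geq N^nw_n.
\]
So $\Hf(W\cap C)\geq N^nw_n/(3b)$ for every $n$. Therefore $\Hf(W\cap C)=\infty$, and then $\Hf(C)=\infty$ as well. \qed

\section{Further discussion}\label{sec:further}
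\subsection{Countable intersections}
Step 2 of Proposition \ref{prop:cover} holds for every family of targets whose series diverges. Given countably many such families, we may run Step 3 so that each family is used infinitely often. The proposition thus holds for the intersection of the corresponding sets $E$. The weights in Section \ref{sec:proof} depend only on $b$, $D$ and $f$. Hence, if each triple $(t_j,A_j,\psi_j)$, $j\geq1$, satisfies the hypotheses of Theorem \ref{thm:main}(2) for the same $b$, $D$ and $f$, the same proof gives
\[
\Hf\Bigl(C\cap\bigcap_{j\geq1}W_{t_j,A_j}(\psi_j)\Bigr)=\Hf(C).
\]
Conclusions of this kind are usually drawn from the large intersection property; see \cite{Falconer94,He} and \cite[Section 6]{LLW}.

\subsection{Multiplicatively independent bases}
When $\alpha_1<\alpha_2$, the two series in Theorem \ref{thm:main} leave a gap, and our proof does not narrow it. Li, Velani and Wang \cite{LVW} closed this gap for $f(r)=r^s$ under further restrictions on $D$ and $\psi$. They sharpen the convergence part and take the divergence part from \cite{LLW}, so the proof above also supplies that half of their criterion. When $b$ and $t$ have different sets of prime divisors, the two-sided comparison \eqref{eq:divide} is unavailable and other methods are needed; see \cite{CY} for recent work.

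\end{document}
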